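\documentclass[11pt]{amsart}

\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Linf}{$L_\infty$}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The Malcev--Lazard correspondence for $\infty$-groups}
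\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

This article concerns the passage from $\infty$-groups back to \Linf-algebras. Getzler's nerve $\gamma$ \cite{Linf,holonomy} turns a nilpotent \Linf-algebra into a Kan complex with preferred horn fillers. On chain complexes it is the Dold--Kan functor, and on Lie algebras it is the nerve of the Campbell--Hausdorff group. In both cases it is one half of an equivalence of categories. We extend these equivalences to all dimensions and all nilpotency classes.

Fix an integer $c\ge1$. The ring $R$ is either $\QQ$, or $\ZZ_{(p)}$ for a prime $p>c$. A \textbf{filtered module} is an $R$-module with submodules
\begin{equation*}
  E=F^1E\supset F^2E\supset\dots\supset F^{c+1}E=0 .
\end{equation*}
A multilinear map is \textbf{filtered} if it sends $F^{j_1}\times\dots\times F^{j_k}$ into $F^{j_1+\dots+j_k}$.

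We grade \Linf-algebras as in \cite{holonomy}, so that the brackets $\ell_k:S^kL\to L$ are graded symmetric of cohomological degree $1$. We write $\delta=\ell_1$ and $L_n=L^{-n}$. Our \Linf-algebras have no curvature, they satisfy $L_n=0$ for $n\le0$, and their morphisms are strict. We say that $L$ has \textbf{class at most $c$} if it admits a filtration for which all brackets are filtered. The filtration is not part of the structure.

\begin{definition}[\cite{Linf}]
  An \textbf{$\infty$-group} is a simplicial set $X$ with one vertex, together with a set of \textbf{thin} simplices in each positive dimension. Degenerate simplices must be thin, and each horn $\Lambda^n_i\to X$, $0\le i\le n$, must have exactly one thin filler. Morphisms are simplicial maps that preserve thinness. An \textbf{$\ell$-group} is an $\infty$-group all of whose simplices of dimension greater than $\ell$ are thin.
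\end{definition}

The sets
\begin{equation*}
  N_n(X)=\{x\in X_n\mid \partial_1x=\dots=\partial_nx=\ast\}
\end{equation*}
are naturally loops, that is, quasigroups with a unit $1$ (Lemma~\ref{loop}). Put $x^1=x$ and $x^m=x^{m-1}x$. An \textbf{operation} is a natural transformation
\begin{equation*}
  t:N_{n_1}\times\dots\times N_{n_m}\to N_n
\end{equation*}
of functors on $\infty$-groups. It has \textbf{order $k$} if it takes the value $1$ whenever fewer than $k$ of its arguments differ from $1$.

\begin{definition}
  An $\infty$-group $X$ has \textbf{class at most $c$} if all operations of order $c+1$ are trivial on $X$. It is \textbf{$R$-local} if $x\mapsto x^m$ is a bijection of each $N_n(X)$, for every positive integer $m$ invertible in $R$.
\end{definition}

On the nerve of a group, operations are group words, and the Magnus expansion shows that this is the usual notion of class. Neither definition assumes any linear structure on $X$.

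For $R=\QQ$, the functor $\gamma$ below is Getzler's. For $R=\ZZ_{(p)}$, it is defined by the same gauge condition, with polynomial forms replaced by an integral substitute.

\begin{theorem}
  \label{main}
  Let $\mathsf{Lie}_c$ be the category of \Linf-algebras over $R$ of class at most $c$, and $\mathsf{Gp}_c$ the category of $R$-local $\infty$-groups of class at most $c$.
  \begin{enumerate}[1)]
  \item The functor $\gamma:\mathsf{Lie}_c\to\mathsf{Gp}_c$ is fully faithful.
  \item There is a functor $\log:\mathsf{Gp}_c\to\mathsf{Lie}_c$, with a natural isomorphism $\log\gamma(L)\cong L$ of \Linf-algebras and a natural isomorphism $X\cong\gamma(\log X)$ of simplicial sets.
  \end{enumerate}
\end{theorem}

Thus the higher Campbell--Hausdorff products determine the addition and every bracket of $L$. The second isomorphism in 2) need not preserve thin simplices, and we can say exactly what is lost. We construct functors $\E^k$, $2\le k\le c$, from chain complexes to graded modules. In each degree, $\E^k(L)$ is a natural summand of a sum of tensor products $L_{n_1}\otimes\dots\otimes L_{n_k}$. A \textbf{multioperator} on $L$ is a family of linear maps $\tau_k:\E^k(L)\to L$ of degree zero, subject to no equations. The pair $(L,\tau)$ has class at most $c$ if some filtration makes all the $\ell_k$ and $\tau_k$ filtered. Morphisms of pairs commute with both.

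\begin{theorem}
  \label{equivalence}
  A multioperator $\tau$ determines a thinness structure $\gamma(L,\tau)$ on the simplicial set $\gamma(L)$, with $\gamma(L,0)=\gamma(L)$. The functor $(L,\tau)\mapsto\gamma(L,\tau)$ is an equivalence from the category of pairs of class at most $c$ to $\mathsf{Gp}_c$. The $\ell$-groups correspond to the pairs with $L_n=0$ for $n>\ell$.
\end{theorem}

For $c=1$ there are no multioperators, and this is the Dold--Kan theorem for $K(L)$. For $\ell=1$ there are none either, and we obtain the correspondences of Malcev \cite{Malcev} and Lazard \cite{Lazard}. For $\ell\ge2$ and $c\ge3$, nonzero multioperators occur. The composition of edges in a $2$-group is only a loop, and the ternary bracket records only the alternating part of its associator.

Getzler shows that the nerve of a semiabelian \Linf-algebra is strict \cite{holonomy}. Our method gives the converse; the terms are recalled in the last section.

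\begin{theorem}
  \label{strict}
  The $\infty$-group $\gamma(L)$ is strict if and only if $L$ is semiabelian.
\end{theorem}

The higher Campbell--Hausdorff products were introduced in \cite{Linf}, and studied by Bandiera \cite{Bandiera} and by Robert-Nicoud and Vallette \cite{RV}. Roca i Lucio \cite{Roca} constructs analogues in positive characteristic. In the opposite direction, \v{S}evera \cite{Severa} differentiates simplicial manifolds, Rogers \cite{Rogers} differentiates formal $\infty$-groups, and Pridham \cite{Pridham} compares the homotopy theories of formal simplicial objects and \Linf-algebras. These three works start from objects with a smooth or formal structure. Here we start from abstract $\infty$-groups and work up to isomorphism. The closest precedent of this kind is Ashley's equivalence between strict $\infty$-groupoids and crossed complexes \cite{Ashley}. We have not found Theorems~\ref{main} and~\ref{equivalence} in the literature, even for $R=\QQ$.

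Several ingredients are borrowed. The word multioperator comes from the Lie theory of loops, where a similar free structure appears \cite{MPS}. Our notion of class follows Higman's description of the lower central series \cite{Higman}; compare \cite{Mostovoy,AM}. The section on linearization adapts the methods of Lazard \cite{Lazard,analyseurs}. The inductive construction of the brackets is modelled on Kadeishvili's \cite{Kadeishvili}, and filtering forms in order to control denominators is an idea of Cenkl and Porter \cite{CP}. The new point is Lemma~\ref{thin}. It rests on the observation that a shuffle product is a product of degenerate simplices, so that the thinness structure detects it.

We do not treat curved algebras or simplicial sets with several vertices. The functor $\log$ depends on one universal choice of splittings, and we give no closed formula for it.

\section*{The loops of an $\infty$-group}

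For $x\in X_n$ and $I\subset[n]=\{0,\dots,n\}$, write $x|_I$ for the corresponding face. Given maps $\alpha:X_m\to A_m$, with $A_0$ a point, call the elements $\alpha(x|_I)$, $I\ni i$, the \textbf{coordinates of $x$ at the vertex $i$}. The horn $\Lambda^n_i$ is the union of the proper faces containing $i$, and this family is closed under intersection. Hence, if simplices on these faces correspond bijectively to their coordinates at $i$, then horns correspond bijectively to families of coordinates indexed by $i\in I\ne[n]$.

\begin{lemma}
  \label{loop}
  The sets $N_n(X)$ are naturally loops. There are natural maps $\nu:X_n\to N_n(X)$, with $\nu(x)=1$ if and only if $x$ is thin, whose coordinates at $0$ give bijections
  \begin{equation*}
    X_n\cong\prod_{0\in I\subset[n]}N_{|I|-1}(X) .
  \end{equation*}
\end{lemma}
\begin{proof}
  For $n=1$, put $\partial_2w\cdot\partial_0w=\partial_1w$ for each thin $2$-simplex $w$, and let $\nu$ be the identity.

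  For $n\ge2$, consider the thin $(n+1)$-simplices $w$ such that $\partial_0w$ is thin, $\partial_jw\in N_n$ for $1\le j\le3$, and $\partial_jw=\ast$ for $j>3$. Any two of $\partial_1w,\partial_2w,\partial_3w$ may be prescribed, and they determine $w$. Indeed, they determine a horn of $\partial_0w$, hence $\partial_0w$, hence a horn of $w$, and the remaining face of its thin filler lies in $N_n$. Put $\partial_3w\cdot\partial_1w=\partial_2w$. The simplices $s_1x$ and $s_2x$ show that $\ast$ is a unit.

  Next, suppose that a map $\Delta^1\times\partial\Delta^m\to X$ is given. The prism $\Delta^1\times\Delta^m$ has $m+1$ top simplices, arranged in a row. Each has exactly two faces outside $\Delta^1\times\partial\Delta^m$. Therefore the extensions to the prism with all top simplices thin correspond bijectively to the fillers of $\partial\Delta^m$ at either end.

  The contraction of $\Lambda^n_0$ to the vertex $0$ gives a homotopy from the constant horn to any horn $y:\Lambda^n_0\to X$. Apply the preceding paragraph to the face $\partial_0\Delta^n$, and then to $\Delta^n$. We get a natural bijection $\nu'$ from the fillers of $y$ to $N_n$. If $x$ fills $y$ and $x'$ is the thin filler, put $\nu(x)=\nu'(x)/\nu'(x')$. The last assertion follows by induction on $n$.
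\end{proof}

Let $W_n$ be the complex of normalized $R$-valued cochains on $\Delta^n$. For a complex $L$, identify $W_n\otimes L$ with $\Hom(C_*\Delta^n,L)$. The Dold--Kan module $K_n(L)$ consists of its cocycles $x=(x_I)$ of degree zero. For each $i$, the components $x_I\in L_{|I|-1}$ with $I\ni i$ may be chosen freely. The degenerate simplices span the submodule
\begin{equation*}
  K'_n(L)=\{x\mid x_{[n]}=0\}\cong\prod_{0\in I\ne[n]}L_{|I|-1} ,
\end{equation*}
and $K_n(L)=K'_n(L)\oplus L_n$ naturally. Taking $K'_n(L)$ as the thin simplices makes $K(L)$ an $\infty$-group.

\begin{corollary}
  \label{additive}
  Every morphism of $\infty$-groups $K(L)\to K(M)$ is additive.
\end{corollary}
\begin{proof}
  Addition on $K(L)$ is a morphism of $\infty$-groups. By naturality, $\nu$ and the loop product are additive, so the loop product is the sum. A morphism commutes with $\nu$ and with the loop product.
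\end{proof}

\section*{Polynomial $\infty$-groups}

A \textbf{polynomial map} between filtered modules is a map of the form
\begin{equation*}
  f(x)=\sum_{k=1}^c\frac1{k!}\,f_k(x,\dots,x),
\end{equation*}
where the \textbf{coefficients} $f_k$ are symmetric, multilinear and filtered. Since $c!$ is a unit, $f$ determines its coefficients. We write $f=O(k)$ if $f_j=0$ for $j<k$. Polynomial maps are closed under composition. If $f_1$ is an isomorphism of filtered modules, then $f$ has a polynomial inverse, obtained by $c$ steps of iteration.

A \textbf{polynomial simplicial set} is a simplicial object $X$ in the category of filtered modules and polynomial maps, with $X_0=0$. The linear coefficients of its structure maps define a simplicial filtered module. We identify this with $K(L)$, and call the filtered complex $L$ the \textbf{tangent complex}.

A \textbf{chart} is a sequence of polynomial maps $\alpha:X_n\to L_n$ that vanish on degenerate simplices and have linear coefficient $x\mapsto x_{[n]}$. The coordinates of a chart at any vertex give a polynomial isomorphism, because their linear coefficient is an isomorphism. So the zero set of a chart makes $X$ an $\infty$-group.

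\begin{definition}
  A \textbf{polynomial $\infty$-group} is a polynomial simplicial set whose thin simplices are the zeros of some chart.
\end{definition}

For a chart $\alpha$, let $\alpha'(x)\in K'_n(L)$ have components $\alpha(x|_I)$, $0\in I\ne[n]$. A \textbf{thinness function} is a sequence of polynomial maps $\tau:K'_n(L)\to L_n$ that vanish on degenerate simplices. Necessarily $\tau=O(2)$, so $\alpha-\tau\alpha'$ is again a chart.

Conversely, let $\beta$ be a chart whose zeros are the thin simplices. Since $(\alpha',\beta)$ is a polynomial isomorphism, there is a unique polynomial parametrization $\vartheta:K'_n(L)\to X_n$ of the thin simplices with $\alpha'\vartheta=1$. Its linear coefficient is the inclusion. The coordinates at $0$ commute with degeneracies, so $\tau=\alpha\vartheta$ is a thinness function. Thus, once a chart $\alpha$ is fixed, the polynomial thinness structures on $X$ are exactly the graphs $\alpha=\tau\alpha'$ of thinness functions.

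We identify $N_n(X)$ with $L_n$ by means of the chart.

\begin{lemma}
  \label{operations}
  On a polynomial $\infty$-group, the bijections of Lemma~\ref{loop} are polynomial isomorphisms and every operation is polynomial. An operation of order $k$ is $O(k)$. Polynomial $\infty$-groups are $R$-local of class at most $c$.
\end{lemma}
\begin{proof}
  Let $E$ be a filtered module. The sets $\Pol(E,X_n)$ of polynomial maps form an $\infty$-group, with $f$ thin if $\beta f=0$: the coordinates at each vertex are again bijective. Evaluation at a point of $E$ is a morphism to $X$. Take for $E$ the domain of a given natural map, and apply that map to the identity of $E$. The result is a polynomial map which, by naturality, is the given map on $X$.

  A coefficient of degree less than $k$ is determined by its values on fewer than $k$ arguments at a time. So it vanishes for an operation of order $k$. Finally, the loop product is $x+y+O(2)$, and hence $x^m=mx+O(2)$.
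\end{proof}

\section*{The nerve}

Call a simplicial module \textbf{contractible} if its normalized complex is. A simplicial map $f$ to a contractible module extends along any levelwise split injection. To see this, normalize, write $f=\partial g+g\partial$, and extend $g$. The same holds for filtered modules.

\begin{lemma}
  \label{gauge}
  There is a simplicial dg commutative $R$-algebra $\Omega_\bullet$, with simplicial subcomplexes $1\in W\subset\Omega^{(1)}\subset\dots\subset\Omega^{(c)}$ that are levelwise free summands, such that:
  \begin{enumerate}[1)]
  \item $\Omega^{(j)}\Omega^{(k)}\subset\Omega^{(j+k)}$ for $j+k\le c$;
  \item each homogeneous component of $\Omega^{(k)}$ is a contractible simplicial module;
  \item there are a simplicial projection $P:\Omega^{(c)}\to W$ and a simplicial homotopy $s$, preserving each $\Omega^{(k)}$, with $ds+sd=1-P$ and $s^2=sP=Ps=0$.
  \end{enumerate}
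\end{lemma}
\begin{proof}
  For $R=\QQ$, let every $\Omega^{(k)}$ be the algebra of polynomial forms, $W$ the Whitney forms, and $s$ Dupont's homotopy. The assertions are in \cite[Section 3]{Linf}.

  For $R=\ZZ_{(p)}$, let $\Omega_n$ be the free graded commutative algebra on $W_n$, with the constant cochain $1$ identified with the unit. Let $\Omega^{(k)}$ be spanned by products of at most $k$ cochains. Then $\Omega^{(1)}=W$ and $\Omega^{(k)}/\Omega^{(k-1)}=S^k\bar W$, where $\bar W=W/R$.

  The simplicial module $W^m$ is $K$ of the complex $R\xrightarrow{=}R$ in chain degrees $m+1$ and $m$, so it is contractible. Also $\bar W^0$ is $K$ of a single copy of $R$ in degree $1$. Let $2\le k\le c$. By the Eilenberg--Zilber theorem, every homogeneous component of $S^k\bar W$ is contractible. In positive degree each tensor product has a contractible factor, and in degree zero we get the $k$th symmetric power of an odd line, which vanishes.

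  For fixed $n$, the complex $S^k\bar W_n$ is split exact, because $\bar W_n$ is. Applying the extension property in increasing cochain degree, we find that $S^k\bar W$ has a simplicial contracting homotopy of square zero. By induction on $k$ and the extension property, $\Omega^{(k)}\to S^k\bar W$ splits simplicially in each cochain degree. As $S^k\bar W$ has a contracting homotopy, the map then splits as a map of complexes. So $\Omega^{(k)}\cong W\oplus S^2\bar W\oplus\dots\oplus S^k\bar W$, compatibly with $k$, and the lemma follows.
\end{proof}

We fix the gauge constructed in this proof. Multilinear maps on $L$ extend to $\Omega_n\otimes L$ by the Koszul rule. Put $\D=d+\delta$, and write $\omega_I$ for $(P\omega)_I$. The \textbf{curvature} of an element $\omega$ of degree zero is
\begin{equation*}
  \CF=\D\omega+B(\omega),\qquad B(\omega)=\sum_{k=2}^c\frac1{k!}\,\ell_k(\omega^k).
\end{equation*}
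For arbitrary filtered brackets extending the differential $\delta$, we have the Bianchi identity
\begin{equation}
  \label{Bianchi}
  \D\CF+\sum_{k=2}^c\frac1{(k-1)!}\,\ell_k(\omega^{k-1},\CF)=\sum_{k=2}^c\frac1{k!}\,J_k(\omega^k),
\end{equation}
where $J_k=0$ is the Jacobi identity of arity $k$.

Let $L$ be a filtered \Linf-algebra. Define $\gamma_n(L)$ to be the set of elements $\omega$ of degree zero in $\sum_k\Omega^{(k)}_n\otimes F^kL$ with $\CF=0$ and $s\omega=0$. Call $\omega$ thin if $\omega_{[n]}=0$. For $R=\QQ$, this is the $\infty$-group of \cite{Linf}. The next lemma is Getzler's Kuranishi argument, which we repeat in order to cover both rings.

\begin{lemma}
  \label{Kuranishi}
  For each vertex $i$ and each $x\in K_n(L)$, there is a unique $\omega\in\gamma_n(L)$ with $\omega_I=x_I$ for all $I\ni i$. The map $x\mapsto\omega$ is polynomial, its linear coefficient is the inclusion, and its $k$th coefficient takes values in $\Omega_n^{(k)}\otimes L$.
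\end{lemma}
\begin{proof}
  Let $\eta$ be the cone contraction of $W_n$ to the vertex $i$. Then $\eta w$ records exactly the components $w_I$ with $i\in I$ and $|I|>1$. Put $h=s+\eta P$, so that $h^2=sh=0$. Since $L^j=0$ for $j\ge0$, we have $\D h+h\D=1$ in total degrees $\ge0$.

  The equation $\omega=x-hB(\omega)$ has a unique solution, found by iteration, and it has the stated form. This solution satisfies $s\omega=0$ and $\eta P\omega=\eta x$. Its curvature is $\CF=h\D B(\omega)=h\D\CF$, which vanishes by \eqref{Bianchi} and nilpotence.

  Conversely, if $\omega\in\gamma_n(L)$, then $\omega=\D\eta P\omega-hB(\omega)$, and $\D\eta P\omega$ lies in $K_n(L)$.
\end{proof}

Using the vertex $0$, we regard $\gamma(L)$ as a polynomial $\infty$-group with tangent complex $L$ and chart $\alpha(\omega)=\omega_{[n]}$. The formula for $\omega$ does not involve the filtration. So the underlying $\infty$-group is independent of the filtration, and is natural for all strict morphisms.

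\section*{Thin chains}

Fix once and for all an integer $q\ge2$ such that $q$ and all $q^j-q^k$, $1\le j<k\le c$, are units in $R$. We may take $q=2$ if $R=\QQ$, and a primitive root modulo $p$ otherwise.

Let $L$ be a chain complex in positive degrees, and let $2\le k\le c$. Let $\C=\C^k(L)$ be the normalized complex of the simplicial module $S^kK(L)$, formed as the quotient by degenerate elements. The \textbf{thin chains} $\T_n=\T^k_n(L)$ are the image of $S^kK'_n(L)$ in $\C_n$. They form a natural summand of $\C_n$, though not a subcomplex. The $k$th coefficient of a thinness function is the same thing as a filtered linear map $\T\to L$ of degree zero.

The modules $\C_n$ and $\T_n$ are natural summands of sums of functors
\begin{equation*}
  L\mapsto L_{n_1}\otimes\dots\otimes L_{n_k}.
\end{equation*}
We need two facts about such summands. Let $L'$ be the complex freely generated by elements $y_i$ of degree $n_i$. A natural map from the displayed functor to such a summand is determined by the image of $y_1\otimes\dots\otimes y_k$. This image may be any element that is multilinear in the $k$ summands of $L'$. It follows that
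\begin{enumerate}[a)]
\item natural maps between these summands are linear combinations of permutations and tensor products of $1$ and $\delta$, and so are filtered;
\item a natural surjection between them has a natural section, since a multilinear element has a multilinear preimage.
\end{enumerate}

If $x_1,\dots,x_k\in K_n(L)$, their product is a cocycle of degree zero in $\Omega_n^{(k)}\otimes S^kL$. Applying $P$ gives a simplicial map $S^kK(L)\to K(S^kL)$. Denote its normalization by
\begin{equation*}
  \pi:\C\to S^kL ,
\end{equation*}
and put $\Q=\ker\pi$. In the other direction we have the shuffle map $\nabla:S^kL\to\C$. It is a natural chain homotopy equivalence, by the Eilenberg--Zilber theorem \cite{EM} and averaging over the symmetric group.

\begin{lemma}
  \label{shuffle}
  We have $\pi\nabla=1$. The complex $\Q$ is naturally contractible.
\end{lemma}
\begin{proof}
  The map $\pi\nabla$ comes from a natural chain endomorphism of the tensor product of $k$ arbitrary complexes in degrees $\ge0$. Test this endomorphism on complexes freely generated by elements of degrees $n_1,\dots,n_k$. It multiplies the tensor product of these elements by a scalar $a(n_1,\dots,n_k)$. Because it commutes with the differential, the scalar is unchanged when one $n_i$ is lowered. Finally, $a(0,\dots,0)=1$. It follows that $\Q$ is naturally isomorphic to the cokernel of the split injection $\nabla$, which is naturally contractible.
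\end{proof}

\begin{lemma}
  \label{thin}
  We have $\C=\T+\partial\Q$.
\end{lemma}
\begin{proof}
  Let $M=\C_n/(\T_n+\partial\C_{n+1})$, placed in degree $n$. The map $K_n(L)\to M$ given by $x\mapsto[x^k]$ is a normalized cocycle that vanishes on thin simplices. It therefore defines a morphism of $\infty$-groups $K(L)\to K(M)$, which is additive by Corollary~\ref{additive}. Thus $(q^k-q)[x^k]=0$. The elements $x^k$ span $S^kK_n(L)$, so $M=0$. This proves that $\C=\T+\partial\C$.

  Now let $y_1,\dots,y_k\in L$ be homogeneous. Their degrees are positive and $k\ge2$, so each degree is smaller than their sum. Hence $\nabla(y_1\cdots y_k)$ is a sum of products of degenerate simplices, and lies in $\T$. Since $\C=\nabla S^kL\oplus\Q$ and $\partial\nabla=\nabla\delta$, we get $\partial\C\subset\T+\partial\Q$.
\end{proof}

\begin{definition}
  Put $\E^k(L)=\T\cap\partial\Q$. This is the module of thin cycles killed by $\pi$.
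\end{definition}

By Lemma~\ref{shuffle}, $\partial\Q$ is a natural summand of $\C$. By Lemma~\ref{thin} and b), the map $\T\to\C/\partial\Q$ has a natural section. Fix one for each $k$, and let $\U=\U^k(L)$ be its image. Then
\begin{equation}
  \label{splitting}
  \T=\U\oplus\E^k(L),\qquad \C=\U\oplus\partial\Q .
\end{equation}
Extend each map $\tau_k$ of a multioperator by zero on $\U$. In this way, filtered multioperators are identified with the thinness functions whose coefficients vanish on $\U$. We define $\gamma(L,\tau)$ to be the simplicial set $\gamma(L)$ with thin simplices given by $\alpha=\tau\alpha'$. It is a polynomial $\infty$-group, and its underlying $\infty$-group is functorial in $(L,\tau)$.

For example, $\T_1=0$, so there are no multioperators when $L=L_1$. For $k=3$, the map $\pi$ vanishes in degree $2$. So $\E^3_2(L)$ is the kernel of the surjection $\partial:\T_2\to\C_1$. The multilinear parts of these two functors of $L_1$ have ranks $6$ and $1$, which leaves five ternary operations from $L_1$ to $L_2$.

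\section*{The logarithm of a polynomial $\infty$-group}

In this section, $\Hom$ denotes complexes of filtered linear maps. For filtered complexes $L$ and $M$, let $\CA^k(L,M)$ be the complex of filtered simplicial linear maps
\begin{equation*}
  S^kK_\bullet(L)\to\Omega^{(k)}_\bullet\otimes M ,
\end{equation*}
with differential $\D$. The operators $P$ and $s$ contract it onto the subcomplex of maps with values in $W_\bullet\otimes M$, which is $\Hom(\C^k(L),M)$. There is a chain map
\begin{equation*}
  e:\Hom(S^kL,M)\to\CA^k(L,M),\qquad e(\lambda)(x_1,\dots,x_k)=\lambda(x_1\cdots x_k),
\end{equation*}
and $Pe(\lambda)=\lambda\pi$. By Lemma~\ref{shuffle}, $e$ is an injective quasi-isomorphism.

\begin{lemma}
  \label{step}
  Let $2\le k\le c$. Suppose that $\rho\in\CA^k(L,M)$ has degree $1$ and that $\D\rho=e(\kappa)$. Let $b:\U^k(L)\to M$ be a filtered map of degree zero. There are unique $\chi\in\CA^k(L,M)$ of degree $0$ and $\lambda\in\Hom(S^kL,M)$ of degree $1$ such that
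  \begin{equation*}
    \D\chi+e(\lambda)+\rho=0,\qquad s\chi=0,\qquad P\chi|_\U=b .
  \end{equation*}
  They satisfy $\D\lambda+\kappa=0$.
\end{lemma}
\begin{proof}
  Since $e$ is an injective quasi-isomorphism, $\kappa$ is closed and indeed exact, say $\kappa=-\D\lambda_0$. The cocycle $e(\lambda_0)+\rho$ is then cohomologous to an element of the image of $e$. So the first equation has a solution. Replacing $\chi$ by $\chi-\D s\chi$, we satisfy the second equation as well. Applying $\D$ to the first equation gives $\D\lambda+\kappa=0$.

  It remains to show that, when $\rho=0$, the solutions of the first two equations correspond bijectively to the maps $b=P\chi|_\U$. Put $a=P\chi$. Then $\chi=a-se(\lambda)$ and
  \begin{equation*}
    \delta a-a\partial+\lambda\pi=0 .
  \end{equation*}
  Conversely, any pair $(a,\lambda)$ satisfying this equation has $\D\lambda=0$, and gives a solution $\chi=a-se(\lambda)$. As $\pi$ is split surjective, $\lambda$ is determined by $a$, and it exists if and only if $a\partial=\delta a$ on $\Q$.

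  Let $r:\C\to\U$ be the projection in \eqref{splitting}. If $a\partial=\delta a$ on $\Q$, then $\delta a$ vanishes on $\partial\Q$, and so
  \begin{equation*}
    a(u+\partial z)=b(u)+\delta b(rz),\qquad u\in\U,\ z\in\Q .
  \end{equation*}
  For any $b$, this formula is well defined, because $\partial z=0$ implies $z\in\partial\Q$ and hence $rz=0$. It defines a map $a$ with $a\partial=\delta a$ on $\Q$. This map is filtered, since $z$ may be chosen using the natural contraction of $\Q$.
\end{proof}

Let $X$ be a polynomial simplicial set with tangent complex $L$. Let $\CA(X)$ be the complex of simplicial polynomial maps $X_\bullet\to\Omega_\bullet\otimes L$ whose $k$th coefficient takes values in $\Omega^{(k)}\otimes L$ for each $k$. If $\omega\in\CA(X)$ is $O(k)$, then its coefficient $\omega_k$ lies in $\CA^k(L,L)$.

\begin{lemma}
  \label{lift}
  Let $1\le k\le c$. Every $\chi\in\CA^k(L,L)$ with $s\chi=0$ is the $k$th coefficient of some $\tilde\chi\in\CA(X)$ with $\tilde\chi=O(k)$ and $s\tilde\chi=0$.
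\end{lemma}
\begin{proof}
  Polynomial maps out of $X_n$ that are $O(k)$ are represented by the filtered module $\bigoplus_{j=k}^cS^jX_n$, taken modulo $F^{c+1}$. As $n$ varies, these form a simplicial filtered module. It contains $S^kK(L)$, modulo $F^{c+1}$, as a levelwise split simplicial submodule. By Lemma~\ref{gauge}, 2), the map $\chi$ extends to a simplicial map $\chi'$ with values in $\Omega^{(k)}\otimes L$. Take $\tilde\chi=\chi'-\D s\chi'$.
\end{proof}

\begin{proposition}
  \label{existence}
  Every polynomial $\infty$-group $X$ is polynomially isomorphic to $\gamma(L,\tau)$, for some filtered brackets and multioperator on its tangent complex $L$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lift}, there is an element $\omega\in\CA(X)$ of degree zero with $s\omega=0$, whose linear coefficient is the inclusion of $K(L)$ in $W\otimes L$. For any such $\omega$, the map $\alpha=\omega_{[n]}$ is a chart. Let $\tau$ be the thinness function of $X$ in this chart.

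  We modify $\omega$ and construct brackets by induction. Let $2\le k\le c$, and suppose that $\ell_2,\dots,\ell_{k-1}$ have been chosen, the higher brackets being zero for the moment. Assume that
  \begin{equation*}
    \CF=O(k),\qquad\text{and}\qquad J_j=0,\quad \tau_j|_\U=0\quad\text{for }2\le j<k .
  \end{equation*}
  This holds at the start, when $k=2$. By Lemma~\ref{gauge}, 1), the curvature $\CF$ lies in $\CA(X)$. The $k$th coefficient of \eqref{Bianchi} reads $\D\CF_k=e(J_k)$.

  Apply Lemma~\ref{step} with $\rho=\CF_k$, $\kappa=J_k$ and $b=-\tau_k|_\U$. Put $\ell_k=\lambda$, and replace $\omega$ by $\omega+\tilde\chi$, with $\tilde\chi$ as in Lemma~\ref{lift}. The new values of $\CF_k$ and $J_k$ are
  \begin{equation*}
    \rho+\D\chi+e(\lambda)=0\qquad\text{and}\qquad\kappa+\D\lambda=0 .
  \end{equation*}
  On the thin simplices, $\alpha'$ changes by $O(k)$, and $\alpha$ changes by $P\chi|_\T$ in degree $k$ and not at all in lower degrees. Since $\tau=O(2)$, the coefficients $\tau_j$ with $j<k$ are unchanged, and $\tau_k$ becomes $\tau_k+P\chi|_\T$. This vanishes on $\U$, which completes the induction.

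  After the step $k=c$, the curvature vanishes. All the Jacobi identities hold, those of arity greater than $c$ because of the filtration. So $\omega$ is a polynomial simplicial map $X\to\gamma(L)$ whose linear coefficient is the identity. It is an isomorphism, and it identifies the thin simplices of $X$ with those of $\gamma(L,\tau)$.
\end{proof}

\begin{proposition}
  \label{rigidity}
  Every polynomial morphism $f:\gamma(L,\tau)\to\gamma(M,\tau')$ equals $\gamma(u)$ for a morphism of pairs $u:(L,\tau)\to(M,\tau')$.
\end{proposition}
\begin{proof}
  The linear coefficient of $f$ is $K(u)$ for a filtered chain map $u:L\to M$. Let $\omega_L$ and $\omega_M$ be the inclusions of the two nerves in $\Omega\otimes L$ and $\Omega\otimes M$, and put
  \begin{equation*}
    \chi=\omega_M\circ f-u\circ\omega_L=O(2).
  \end{equation*}
  Suppose that $\chi=O(k)$, and that $u$ commutes with the brackets and multioperators of arity less than $k$. Then $\chi_k\in\CA^k(L,M)$ and $s\chi_k=0$. Subtracting the two Maurer--Cartan equations and taking the $k$th coefficient, we get
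  \begin{equation*}
    \D\chi_k+e(\lambda)=0,\qquad\lambda=\ell_k\circ S^k(u)-u\circ\ell_k .
  \end{equation*}
  Let $x=\vartheta(y)$ be thin. Then $\alpha(fx)=u\tau(y)+\chi(x)_{[n]}$ and $\alpha'(fx)=uy+O(k)$. Since $fx$ is thin,
  \begin{equation*}
    P\chi_k|_\T=\tau'_k\circ\T^k(u)-u\circ\tau_k .
  \end{equation*}
  The right-hand side vanishes on $\U$, because $\U$ is natural. The uniqueness in Lemma~\ref{step} gives $\chi_k=0$ and $\lambda=0$. The last display then shows that $u$ commutes with the multioperators of arity $k$. The result follows by induction.
\end{proof}

The first paragraph of the proof of Proposition~\ref{existence} constructs a chart on any polynomial simplicial set. This has the following consequence.

\begin{corollary}
  Every polynomial simplicial set is a Kan complex isomorphic to $\gamma(L)$ for some \Linf-algebra $L$ of class at most $c$. In particular, this holds for the classifying complex $\overline WG$ of a simplicial group $G$ that is levelwise $R$-local of class at most $c$.
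\end{corollary}

For the second assertion, the classical correspondence \cite{Lazard} makes each $G_n$ a filtered module with a polynomial group law, and makes homomorphisms linear and filtered.

\section*{Linearization}

We now put a polynomial structure on an arbitrary object of $\mathsf{Gp}_c$. By an \textbf{algebra} we mean a sequence of sets $A_n$, $n\ge1$, on which the operations act, satisfying every identity that holds in all $\infty$-groups. Let $\Gamma^kA$ be the set of values of operations of order $k$. It is a subalgebra, as one sees by using disjoint sets of variables. Homomorphisms preserve it.

\begin{lemma}
  \label{central}
  Let $A$ be an algebra with $\Gamma^{c+1}A=1$.
  \begin{enumerate}[1)]
  \item The cosets $a\Gamma^kA$ form a congruence. For any operation $t$ and any $z_i\in\Gamma^kA$,
    \begin{equation*}
      t(a_1z_1,\dots,a_mz_m)\equiv t(a_1,\dots,a_m)\,t(z_1,\dots,z_m)\pmod{\Gamma^{k+1}A}.
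    \end{equation*}
    In particular, $\gr^kA=\Gamma^kA/\Gamma^{k+1}A$ consists of abelian groups on which all operations are additive.
  \item Operations of order $k$ in $k$ variables induce multi-additive maps $(\gr^1A)^k\to\gr^kA$. The values of these maps generate $\gr^kA$.
  \item If $x\mapsto x^m$ is bijective on $A$, then it is bijective on $\Gamma^kA$, $\gr^kA$ and $A/\Gamma^kA$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Suppose that two operations agree whenever at most $c$ arguments differ from $1$. Then they agree on $A$, because their quotient has order $c+1$.

  Substitute operations of order $c$ for the $z_i$ in the formula of 1). If at most $c$ variables differ from $1$, then all $a_i$ or all $z_i$ equal $1$. So the formula holds, as an equality, for $k=c$. Taking $t$ to be the product, we see that $\Gamma^cA$ is an abelian group acting on $A$. The general formula shows that its orbits form a congruence.

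  Let $w$ have order $c$. The same principle shows that $w(y)=\prod_{|S|=c}w(y_S)$ on $A$, where $y_S$ has the variables outside $S$ set to $1$. If $w$ has exactly $c$ variables, it also gives
  \begin{equation*}
    w\bigl(t(y_1,\dots,y_m),x_2,\dots,x_c\bigr)=\prod_jw\bigl(t(1,\dots,y_j,\dots,1),x_2,\dots,x_c\bigr),
  \end{equation*}
  and likewise in the other variables. So $w$ is additive and kills $\Gamma^2A$ in each variable. This proves 1) and 2) for $k=c$. The other cases follow by induction, applied to $A/\Gamma^cA$.

  For 3), the group $\gr^1A$ is $m$-divisible, hence so is every $\gr^kA$, by 2). Successive approximation using 1) shows that every element of $\Gamma^kA$ has an $m$th root in $\Gamma^kA$. If $x^m\in\Gamma^{k+1}A$, then $x^m=y^m$ with $y\in\Gamma^{k+1}A$, and so $x=y$. Hence $m$ is invertible on each $\gr^kA$, and the rest follows from 1).
\end{proof}

\begin{proposition}
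  \label{linearization}
  Each $X\in\mathsf{Gp}_c$ underlies a polynomial $\infty$-group $X^\can$, such that:
  \begin{enumerate}[1)]
  \item every morphism $X\to Y$ in $\mathsf{Gp}_c$ is a polynomial map $X^\can\to Y^\can$;
  \item if $X$ is already a polynomial $\infty$-group, the identity map $X^\can\to X$ is polynomial.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $A_n=N_n(X)$. A \textbf{term} in the variables $\x=(x_1,\dots,x_m)$, $x_i\in A_{n_i}$, is a function with values in some $A_n$, built from the variables by operations and by roots of orders invertible in $R$. The terms form an algebra $\CO=\CO(\x)$, to which Lemma~\ref{central} applies. By part 3) of that lemma, each $\gr^k\CO$ is an $R$-module. Moreover, terms act on $\Gamma^k\CO$ and on $\CO/\Gamma^k\CO$, and they act additively on $\gr^k\CO$.

  Let $\sigma$ be the endomorphism of $\CO$ that substitutes $x_i^q$ for each $x_i$. It acts on $\gr^1\CO$ as $q$, since this is so on the variables. Therefore it acts on $\gr^k\CO$ as $q^k$.

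  \emph{Addition.} Call a term $f$ \textbf{linear} if $\sigma f=f^q$. Suppose that $\sigma f\equiv f^q$ modulo $\Gamma^k\CO$, where $k\ge2$. Multiplying $f$ by $z\in\Gamma^k\CO$ changes the error in $\gr^k\CO$ by $(q^k-q)z$. It follows that each class in $\gr^1\CO$ contains exactly one linear term.

  Let $x+y$ be the linear term in the class of $xy$. For $r\in R$, let $rx$ be the linear term in the class $r[x]$. Linear terms are closed under substitution. Hence each module axiom is an equation between linear terms in the same class, and so it holds. For the same reason, $x^q=qx$, and linear terms are linear maps. This makes $A_n$ an $R$-module, with zero element $1$.

  \emph{Polynomiality.} Give $\CO$ the pointwise module structure. Each $\Gamma^k\CO$ is a submodule, and is the kernel of the linear map $\CO\to\CO/\Gamma^k\CO$. The induced addition on $\gr^k\CO$ is the loop product, because it is additive and has unit $1$. Now $\sigma$ is linear, and its eigenvalues on the $\gr^k\CO$ differ by units. So
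  \begin{equation*}
    \Gamma^j\CO=\bigoplus_{k=j}^c\CO^k,\qquad \CO^k=\ker(\sigma-q^k)\cong\gr^k\CO .
  \end{equation*}

  Let $w$ be an operation of order $k$ in $k$ variables, and let $\mu\in\CO^k$ be the term in the same class of $\gr^k$. For linear terms $g_i$, the term $\mu(g_1,\dots,g_k)$ lies in $\CO^k$, and its class is $w([g_1],\dots,[g_k])$. By Lemma~\ref{central}, 2), $\mu$ is multilinear, and the terms $\mu(g_1,\dots,g_k)$ span $\CO^k$. Thus every term is a sum of multilinear terms in at most $c$ variables, evaluated at linear terms.

  A term that is multilinear in $k$ variables lies in $\CO^k$ if $k\le c$. It vanishes if $k>c$, being its own $k$th difference. Consequently, the submodule $\Gamma^jA$ is spanned by the values of terms that are multilinear in at least $j$ variables. Composites of multilinear terms are multilinear, so all multilinear terms are filtered for the filtration $\Gamma^jA$. After symmetrizing, we conclude that every operation is a polynomial map.

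  \emph{The simplicial structure.} Give $X_n$ the structure of the product $\prod_{I\ni0}A_{|I|-1}$ of Lemma~\ref{loop}. The components of the simplicial operators are operations, hence polynomial. The degeneracies are given by the same linear formulas as in $K(A)$. So the tangent complex has underlying filtered module $A$, and $\nu$ is a chart whose zeros are the thin simplices. This defines $X^\can$.

  To prove 1), choose expressions in operations and roots that define the module structure for $X\times Y$. By uniqueness of linear terms, they also define it for $X$ and for $Y$. Any morphism commutes with these expressions, and preserves $\Gamma^j$ and $\nu$. So it is linear and filtered.

  To prove 2), identify $A_n$ with the given filtered module $L_n$. By Lemma~\ref{operations}, all terms are polynomial and $\Gamma^jA\subset F^jL$. Since $q^k-q$ is a unit for $2\le k\le c$, we can solve degree by degree for a polynomial automorphism $\phi=1+O(2)$ of $L_n$ with $\phi(x^q)=q\phi(x)$. In the coordinate $\phi$, the canonical addition is a polynomial map $x+y+O(2)$ that commutes with multiplication by $q$. It is therefore $x+y$. So $\phi$ is a filtered linear map from the canonical structure to the given one, and the identity $\phi^{-1}\circ\phi$ is polynomial. By Lemma~\ref{operations}, the same is true on $X_n$.
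\end{proof}

\begin{proof}[Proof of Theorem~\ref{equivalence}]
  By Lemma~\ref{operations}, $\gamma(L,\tau)$ lies in $\mathsf{Gp}_c$. The functor is essentially surjective by Propositions~\ref{linearization} and~\ref{existence}. It is faithful, since $\gamma(u)$ acts on $N_n=L_n$ as $u$. The same identification gives the statement about $\ell$-groups.

  Let $f:X=\gamma(L,\tau)\to Y=\gamma(M,\tau')$ be any morphism of $\infty$-groups. Choose filtrations on the two pairs, and a polynomial isomorphism $g:\gamma(L',\tau'')\to X^\can$. By Proposition~\ref{linearization}, both $g$ and $fg$ are polynomial as maps to $X$ and $Y$. By Proposition~\ref{rigidity}, $g=\gamma(u)$ and $fg=\gamma(v)$. The morphism $u$ is bijective because $g$ is. Hence $f=\gamma(vu^{-1})$, and the functor is full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  The category $\mathsf{Lie}_c$ is the full subcategory of pairs with $\tau=0$, which proves 1). For 2), let $\log$ be an inverse of the equivalence of Theorem~\ref{equivalence}, followed by the functor that forgets $\tau$.
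\end{proof}

\section*{Strict $\infty$-groups}

An $\infty$-group is \textbf{strict} if, whenever all faces of a horn are thin, the remaining face of its thin filler is thin too. An \Linf-algebra is \textbf{semiabelian} if $L_{\le m}$ is a subalgebra for every $m\ge1$.

\begin{proof}[Proof of Theorem~\ref{strict}]
  Let $n\ge2$. By Lemma~\ref{Kuranishi}, the thin fillers of horns $\Lambda^n_i$ with thin faces are the simplices $\omega$ associated to the elements $x\in K_n(L_{\le n-2})$. If $L$ is semiabelian, such an $\omega$ takes values in $L_{\le n-2}$, so all its faces are thin. This direction is due to Getzler \cite{holonomy}.

  Conversely, suppose that $\gamma(L)$ is strict and $L$ is not semiabelian. Let $k\ge2$ be the least arity of a bracket that fails to preserve some $L_{\le m}$. Choose homogeneous $y_1,\dots,y_k$ such that $\ell_k(y_1\cdots y_k)$ is nonzero, of degree $n-1$ greater than the degree of every $y_j$. Put $L'=L_{\le n-2}$.

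  For $x\in K_n(L')$, the associated simplex $\omega$ and all its faces of dimension $n-1$ are thin. Hence $(\D\omega)_{[n]}=0$, and so $B(\omega)_{[n]}=0$ in $L_{n-1}$. The $k$th coefficient of this polynomial in $x$ is $\ell_k\pi$, plus terms built from brackets of arity less than $k$. Those brackets preserve $L'$, so they contribute nothing in degree $n-1$. Thus $\ell_k\pi$ vanishes on $\C^k_n(L')$. Evaluating on $\nabla(y_1\cdots y_k)$ and using Lemma~\ref{shuffle}, we find that $\ell_k(y_1\cdots y_k)=0$, a contradiction.
\end{proof}

\end{document}
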